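# Convergence of matrix exponential learning without entropy, ODEs or martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertikopoulos, Belmega, Negrel and Sanguinetti showed that matrix exponential learning with noisy gradients converges almost surely to a globally stable equilibrium. We give a self-contained proof of about one page. It uses calculus, conditional expectation, and the fact that a nonnegative series with finite expectation converges almost surely. It covers singular equilibria, where we show by example that the standard short argument cannot work.

## 1. The theorem

Player $i\in\{1,\dots,N\}$ chooses a Hermitian $d_i\times d_i$ matrix $X^i\succeq0$ with $\operatorname{tr}X^i\le A_i$, where $A_i>0$. Let $\mathcal X$ be the compact set of profiles $X=(X^1,\dots,X^N)$. We use the inner product $\langle Y,X\rangle=\sum_i\operatorname{tr}(Y^iX^i)$ and the Frobenius norm $|\cdot|$.

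Let $V(X)$ be the profile of the players' individual payoff gradients. Payoffs in [1] are smooth and individually concave. We need only that $V$ is continuous on $\mathcal X$.

*Matrix exponential learning* starts from an arbitrary Hermitian profile $Y_0$ and iterates

$$
X_n=G(Y_n),\qquad Y_{n+1}=Y_n+\gamma_n\hat V_n,\qquad\text{where}\quad G(Y)^i=\frac{A_i\,e^{Y^i}}{1+\operatorname{tr}e^{Y^i}}.
$$

Here $\hat V_n=V(X_n)+Z_n$. The deterministic steps $\gamma_n\ge0$ and the Hermitian noise $Z_n$ satisfy

$$
\sum_n\gamma_n=\infty,\qquad\sum_n\gamma_n^2<\infty,\tag{1}
$$

$$
\mathbb E[Z_n\mid X_n]=0,\qquad\mathbb E\big[|Z_n|^2\mid X_n\big]\le\sigma^2.\tag{2}
$$

Conditions (2) are hypotheses (H1) and (H2) of [1]. The choice of matrix norm affects only $\sigma$.

Fix $X_*\in\mathcal X$ and put

$$
w(X)=\langle V(X),X_*-X\rangle .
$$

The profile $X_*$ is *globally stable* if $w(X)>0$ for every $X\in\mathcal X\setminus\{X_*\}$.

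**Theorem.** *Assume (1) and (2). If $w\ge0$ on $\mathcal X$, then almost surely every limit point of $(X_n)$ is a zero of $w$. In particular, if $X_*$ is globally stable, then $X_n\to X_*$ almost surely.*

The last sentence is the main theorem of [1], Theorem 3 there. The definition of stability printed in [1] displays only $w\ge0$. Strictness is used in its proofs and is explicit in [2]. It is also necessary: if $V=0$ and $Z_n=0$, every $X_*$ satisfies $w\ge0$, but $X_n$ is constant. Our statement gives the valid conclusion under each reading.

## 2. Previous proofs and what is new

**The original proof** [1] builds a Lyapunov function $F$, the *Fenchel coupling*, from the von Neumann entropy, and cites the strong convexity of that entropy. It then analyses a limiting ODE. It returns to discrete time through asymptotic pseudotrajectories, two martingale limit theorems and Hardy's summability criterion. Mertikopoulos and Zhou [2] extend this approach to general regularizers.

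**The simplest later argument** that I know for theorems of this type is the quasi-Fejér argument of [3, 4]. It has four parts:

- Strong convexity gives a one-step inequality for $F$.
- Supermartingale convergence shows that $F(Y_n)$ converges.
- A subsequence of $X_n$ tends to $X_*$.
- A *reciprocity* assumption, that $G(Y_n)\to X_*$ implies $F(Y_n)\to0$, identifies the limit as zero. Strong convexity then gives $X_n\to X_*$.

Reciprocity is assumed in [2, 3, 4]. Pauwels [5] proved that, for a continuous Legendre regularizer on a convex body, it holds at every point only if the body is a polytope. The set $\mathcal X$ is not a polytope once some $d_i\ge2$.

**The new proof** keeps the standard one-step inequality and replaces the rest.

1. A two-line estimate on the matrix exponential replaces the entropy, its strong convexity and convex duality.
2. We never show that $F(Y_n)$ converges. Instead, a suitable squared error has *absolutely summable increments*. This removes the ODE, all martingale theorems, the recurrence argument and reciprocity.
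3. We use (2) exactly as stated, conditioning only on $X_n$. The martingale arguments above require conditioning on the whole past.

Section 4.1 gives a game in which $X_n\to X_*$ while $F(Y_n)\ge2$ for all $n$. So no argument that concludes through $F(Y_n)\to0$ can prove the full theorem.

**Credit for the ingredients.** The function $f$ below is the coupling of [1] up to an additive constant. The smoothness of log-trace-exp is well known [6]. The function $\rho$ is the Pasch–Hausdorff envelope [7].

The principle that a slowly varying sequence $r_n\ge0$ with $\sum\gamma_nr_n<\infty$ tends to zero appears in [8] and [9, Lemma A.6], for increments bounded by a constant times $\gamma_n$. Versions for unbounded noise [10, 11, 12] combine martingale convergence with an analysis of excursions. Step 3 needs neither. It is closer to Bottou's use of a second Lyapunov function [13], which relies on quasimartingale convergence, and to the proof of Barbălat's lemma by differentiating a power [14].

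## 3. Proof of the theorem

### Step 1. The error $G(Y)-X_*$ is Lipschitz and is the gradient of a nonnegative function

For a single Hermitian $d\times d$ matrix $Y$, let $\varphi(Y)=\log(1+\operatorname{tr}e^Y)$. Then $\varphi(Y)>0$ and $Y\preceq\varphi(Y)I$. Differentiating the power series of $\operatorname{tr}e^Y$, with $\nabla\operatorname{tr}Y^k=kY^{k-1}$, gives

$$
\nabla\varphi(Y)=\frac{e^Y}{1+\operatorname{tr}e^Y}=e^{Y-\varphi(Y)I}.
$$

This matrix is positive definite with trace less than $1$. Its norm is therefore less than $1$, and $\varphi$ is $1$-Lipschitz.

Put $S=Y-\varphi(Y)I$ and $T=Y'-\varphi(Y')I$. Since $S,T\preceq0$, the matrices $e^{tS}$ and $e^{tT}$ are contractions for $t\ge0$. Integrating the derivative of $e^{tS}e^{(1-t)T}$ gives

$$
|e^S-e^T|=\Big|\int_0^1e^{tS}(S-T)e^{(1-t)T}\,dt\Big|\le|S-T|\le(1+\sqrt d)\,|Y-Y'|.
$$

Hence $G$ is $L$-Lipschitz, with $L=\max_iA_i(1+\sqrt{d_i})$.

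For a profile $Y$, define

$$
f(Y)=\sum_iA_i\,\varphi(Y^i)-\langle Y,X_*\rangle .
$$

We have $f\ge0$, because $\operatorname{tr}(Y^iX_*^i)\le\varphi(Y^i)\operatorname{tr}X_*^i\le A_i\varphi(Y^i)$. The gradient $\nabla f=G-X_*$ is $L$-Lipschitz, so integration along a segment gives

$$
f(Y+H)\le f(Y)+\langle G(Y)-X_*,H\rangle+\tfrac L2|H|^2.\tag{3}
$$

### Step 2. The series $\sum\gamma_n\,\mathbb E\,w(X_n)$ converges

Let $M^2=\max_{\mathcal X}|V|^2+\sigma^2$. By (2) and Cauchy–Schwarz,

$$
\mathbb E[\hat V_n\mid X_n]=V(X_n),\qquad
\mathbb E\big[|\hat V_n|^2\mid X_n\big]\le M^2,\qquad
\mathbb E\big[|\hat V_n|\mid X_n\big]\le M.\tag{4}
$$

Apply (3) with $Y=Y_n$ and $H=\gamma_n\hat V_n$, and take expectations:

$$
\mathbb Ef(Y_{n+1})\le\mathbb Ef(Y_n)-\gamma_n\,\mathbb E\,w(X_n)+\tfrac12LM^2\gamma_n^2.
$$

All terms are finite, by induction. Summing and using $f\ge0$ gives

$$
\sum_n\gamma_n\,\mathbb E\,w(X_n)\le f(Y_0)+\tfrac12LM^2\sum_n\gamma_n^2<\infty.\tag{5}
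$$

### Step 3. A squared error has summable increments

Since $w$ need not be Lipschitz, replace it by

$$
\rho(X)=\min_{X'\in\mathcal X}\big\{w(X')+|X-X'|\big\}.
$$

This function is $1$-Lipschitz and satisfies $0\le\rho\le w$. The minimum is attained, so $\rho(X)=0$ forces $w(X)=0$. It therefore suffices to show that $r_n=\rho(X_n)$ tends to $0$ almost surely.

By Step 1, $|r_{n+1}-r_n|\le L\gamma_n|\hat V_n|$. Hence

$$
|r_{n+1}^2-r_n^2|\le2L\gamma_nr_n|\hat V_n|+L^2\gamma_n^2|\hat V_n|^2.\tag{6}
$$

Now $r_n$ is a function of $X_n$, and $r_n\le w(X_n)$. So (4) and (5) give

$$
\mathbb E\sum_n\Big(|r_{n+1}^2-r_n^2|+\gamma_nr_n\Big)\le(2LM+1)\sum_n\gamma_n\,\mathbb E\,w(X_n)+L^2M^2\sum_n\gamma_n^2<\infty.
$$

Thus, almost surely,

$$
\sum_n|r_{n+1}^2-r_n^2|<\infty\qquad\text{and}\qquad\sum_n\gamma_nr_n<\infty.
$$

The first bound shows that $r_n$ converges. Since $\sum\gamma_n=\infty$, the second shows that its limit is $0$.

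Every limit point of $(X_n)$ is therefore a zero of $w$. If $X_*$ is the only zero, compactness gives $X_n\to X_*$. ∎

## 4. Complements

Nothing in this section is needed for the theorem. We write $F=f-\inf f$, which is the Fenchel coupling of [1] with its first argument fixed at $X_*$.

### 4.1. The coupling need not tend to zero

**Proposition.** *There is a two-player game, with payoffs affine in each player's action and a globally stable profile $X_*$, and there is an initial score $Y_0$, such that the noiseless iteration satisfies $F(Y_n)\ge2$ for all $n$ and all step sizes.*

*Proof.* Take $d_1=d_2=2$ and $A_1=A_2=1$. Call the actions $X$ and $X'$, and give both players the payoff

$$
u(X,X')=X_{11}+X'_{11}+\operatorname{Re}\big(X_{12}\overline{X'_{12}}\big).
$$

The first player's gradient is

$$
\begin{pmatrix}1&X'_{12}/2\\ \overline{X'_{12}}/2&0\end{pmatrix},
$$

and the second player's is obtained by exchanging $X$ and $X'$.

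Let $P=\operatorname{diag}(1,0)$ and $X_*=(P,P)$. Every feasible action satisfies $|X_{12}|^2\le X_{11}X_{22}\le X_{11}(1-X_{11})$. Hence

$$
w(X,X')\ge(1-X_{11})+(1-X'_{11})-|X_{12}|^2-|X'_{12}|^2\ge(1-X_{11})^2+(1-X'_{11})^2.
$$

The right side vanishes only at $X_*$, so $X_*$ is globally stable. Also $f(tP,tP)\to0$ as $t\to\infty$, so $F=f$.

Start both players at the score $\begin{pmatrix}5&3\\3&0\end{pmatrix}$. Their scores remain equal, real, and of the form $Y=\begin{pmatrix}a&b\\b&0\end{pmatrix}$. One step sends $(a,b)$ to $(a+\gamma,\ b+\gamma x/2)$, where $x$ is the off-diagonal entry of the common action. We claim that each step preserves the conditions

$$
a\ge5,\qquad b^2\ge a+4.\tag{7}
$$

The eigenvalues of $Y$ are $\lambda_\pm=(a\pm s)/2$, where $s=\sqrt{a^2+4b^2}$. Diagonalizing gives

$$
x=\frac{\theta b}{s},\qquad\theta=\frac{e^{\lambda_+}-e^{\lambda_-}}{1+e^{\lambda_+}+e^{\lambda_-}}.
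$$

Assume (7). We have $\lambda_+\ge a$ and $\lambda_-\le0$, and $b^2/s$ increases with $b^2$. Therefore

$$
\theta\ge1-3e^{-a}\ge\frac{a+3}{a+4},\qquad
\frac{b^2}{s}\ge\frac{a+4}{\sqrt{a^2+4a+16}}\ge\frac{a+4}{a+3}.
$$

Thus $bx\ge1$, and $(b+\gamma x/2)^2\ge b^2+\gamma\ge(a+\gamma)+4$. This proves the claim.

Finally, (7) gives $s\ge a+2$, so $\varphi(Y)\ge\lambda_+\ge a+1$. Hence $F(Y,Y)=2(\varphi(Y)-a)\ge2$ at every step. ∎

For steps satisfying (1), the theorem shows that these iterates nevertheless converge to $X_*$.

### 4.2. Hypothesis (2) allows noise that is not a martingale difference

Take one scalar player and positive steps. Let $Z_0,Z_1$ be independent standard Gaussians, and let $\xi=\operatorname{sign}Z_0$. For $n\ge2$, put $Z_n=\xi-\mathbb E[\xi\mid X_n]$. Then (2) holds with $\sigma=1$.

However, $Z_2$ is determined by $Y_0,Y_1,Y_2$. It is also almost surely nonzero, because $Y_2$ has an everywhere positive density given either value of $\xi$. So $\mathbb E[Z_2\mid Y_0,Y_1,Y_2]\ne0$.

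### 4.3. Local convergence

Stopping the same proof gives the local result of [1] in the form treated in its Appendix D, with martingale-difference noise and small initial coupling. Second moments suffice in place of the subexponential moments assumed there. This was known under reciprocity [2].

**Corollary.** *Let $\delta>0$ and $U=\{X\in\mathcal X:|X-X_*|\le\delta\}$, and suppose that $w>0$ on $U\setminus\{X_*\}$. Assume (1), and assume (2) with conditioning on $(Y_0,\dots,Y_n)$. Then*

$$
\mathbb P(X_n\to X_*)\ \ge\ 1-\frac{2LC}{\delta^2},\qquad\text{where}\quad C=F(Y_0)+\tfrac12LM^2\sum_n\gamma_n^2 .
$$

*Proof.* Step 1 does not use stability. Taking $H=-\nabla f(Y)/L$ in (3) gives $|G(Y)-X_*|^2\le2LF(Y)$.

Let $\tau$ be the first $n$ with $X_n\notin U$. Apply (3) at step $k$, multiply by $\mathbf 1_{\{k<\tau\}}$, take expectations and sum:

$$
\mathbb EF(Y_{n\wedge\tau})+\sum_{k<n}\gamma_k\,\mathbb E\big[\mathbf 1_{\{k<\tau\}}w(X_k)\big]\le C.\tag{8}
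$$

Both terms on the left are nonnegative, and $F(Y_\tau)\ge\delta^2/(2L)$ when $\tau<\infty$. Hence $\mathbb P(\tau<\infty)\le2LC/\delta^2$.

Define $\rho$ as in Step 3, but minimize over $U$. It is nonnegative and $1$-Lipschitz on $\mathcal X$, is at most $w$ on $U$, and vanishes only at $X_*$. Multiplying (6) by $\mathbf 1_{\{n<\tau\}}$ and using (8) gives

$$
\mathbb E\sum_{n<\tau}\Big(|r_{n+1}^2-r_n^2|+\gamma_nr_n\Big)<\infty.
$$

As in Step 3, $X_n\to X_*$ almost surely on $\{\tau=\infty\}$. ∎
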